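# Contact theory with controlled errors for Fermi gases with arbitrary spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $s$- and $p$-wave contact relations of a three-dimensional spin-1/2 Fermi gas with arbitrary linear spin-orbit coupling and Zeeman field. Pairs may have any total momentum and angular momentum, and no factorization of the many-body wave function is assumed. The momentum distribution matrix, the adiabatic relations and the pressure are obtained for finite-range potentials, in ground states and in thermal equilibrium. The many-body errors are bounded by a weighted count of close triples of atoms, with constants independent of the particle number and volume. The two scattering parameters previously attributed to spin-orbit coupling at first order reduce to one, which vanishes for spin-independent forces. Its contact appears in a $q^{-3}$ spin texture. Away from $s$-wave resonances, this contact is fixed by the $p$-wave amplitudes.

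*Introduction.*—Tan's relations tie the energy, pressure and momentum tail of a dilute Fermi gas to one number, the contact [1,2]. They have been extended to $p$-wave interactions [3,4]. Peng, Zhang, Tan and Jiang [5] formulated them for isotropic spin-orbit (SO) coupling, which mixes the $s$ and $p$ waves. They introduced two scattering parameters $u,v$ and a mixed contact, and their theory was refined in Refs. [6,7]. It keeps only pairs with total momentum $\mathbf K=0$ and angular momentum $J=0$, although a gas contains pairs of all kinds. Other SO couplings have been treated for pure $s$-wave forces [8,9] and in one dimension [10].

These works start from a zero-range model, or assume that a close pair factorizes from the other atoms. Corrections to factorization have been organized as a short-range expansion [11]. To our knowledge, no bound on the many-body error of the $p$-wave relations has been given, even without SO coupling.

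In this Letter we remove the restrictions on the coupling, on $\mathbf K$ and on $J$, and we replace the factorization assumption by an inequality. With $\hbar$, $k_B$ and the atomic mass set to one, each atom has the Hamiltonian

$$h=\tfrac12(\mathbf p+\mathbf A)^2+Z,\tag{1}$$

where $A_x,A_y,A_z,Z$ are arbitrary constant Hermitian $2\times2$ matrices. Reference [5] corresponds to $\mathbf A=\lambda\boldsymbol\sigma$, $Z=-\lambda^2$.

The atoms fill a periodic cube of volume $\Omega$. They interact through $V=V_s(r)P_s+V_t(r)P_t$, where $P_{s,t}$ project on the singlet and triplet. The potentials are bounded and vanish for $r>\epsilon$. We also allow a bounded three-body force that acts only when three atoms are mutually within $\epsilon$. The scattering length $a_0$ and volume $a_1$ may be infinite. We assume that they are nonzero and that there is no zero-energy bound state with $l\ge2$.

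For a pair, let $\mathbf r=\mathbf r_1-\mathbf r_2$, $\mathbf k=-i\nabla_{\mathbf r}$ and $\mathbf G=(\mathbf A_1-\mathbf A_2)/2$. Choose a wave number $\kappa$ such that

$$\kappa\ge2\Omega^{-1/3},\quad\|A_j\|\le\kappa,\quad\|Z\|\le\kappa^2,\quad(\mathbf k+\mathbf G)^2+V\ge-\kappa^2,\tag{2}$$

the last inequality on antisymmetric states. We treat two kinds of state:

(a) an eigenstate $\Psi$ of $N$ atoms whose energy $E$ exceeds the ground-state energies of $N-1$ and $N-2$ atoms by at most $\kappa^2$;

(b) a grand canonical state with $T,\mu\le\kappa^2$, in which case quadratic expressions in $\Psi$ are averaged over eigenstates.

We take $\epsilon\kappa$ small. Let $d_i$ be the distance from atom $i$ to its *second* nearest neighbor, clipped to the interval $[\epsilon,1/\kappa]$. Let $\nu_i$ count the atoms within $\epsilon$ of atom $i$, itself included. Close triples are measured by

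$$\mathcal T_m=\Big\langle\sum_i\nu_i\,d_i^{-m}\Big\rangle,\qquad m=1,2,\dots,\tag{3}$$

with $\Omega\kappa^{m+3}$ added in case (b). Our adiabatic relation is

$$8\pi\,\delta E=-\mathcal C_s\delta a_0^{-1}-\mathcal C_p\delta a_1^{-1}+\tfrac14\mathcal C_b\delta b_1+\mathcal P\delta w+\mathcal Q_0\delta\zeta_0+\mathcal Q_2\delta\zeta_2+O(\epsilon^3\|\delta V\|_\infty\mathcal T_3).\tag{4}$$

Here $b_1$ is the $p$-wave effective range. The parameters $w,\zeta_0,\zeta_2$ are given in Eq. (15) and the contacts in Eq. (18). The parameters of Ref. [6] are

$$u=w-1/a_0,\qquad v=w/3-1/a_0.\tag{5}$$

We also obtain the momentum distribution matrix $n(\mathbf q)$ to any order in $1/q$ with a bounded remainder, Eq. (20). For $\kappa\ll q\ll1/\epsilon$, its trace averaged over directions begins with

$$\overline{\operatorname{Tr}n(\mathbf q)}\simeq\frac{\mathcal C_p}{q^2}+\frac{\mathcal C_s+\mathcal C_b+\mathcal P+\mathcal D}{q^4},\tag{6}$$

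with $\mathcal D$ given in Eq. (23).

Throughout, the constants $C$ and those in $O(\cdot)$ depend only on the shape $\epsilon^2V(\epsilon\,\cdot)$, the order of expansion and the test function. They do not depend on $N$, $\Omega$, $\kappa$ or $\epsilon$, and they stay bounded across $s$- and $p$-wave resonances.

*Separation of a close pair from the gas.*—Consider a cluster of $g=1$ or $2$ atoms, with center $\mathbf R$ and total momentum $\mathbf K$. Let $\rho$ be the distance from $\mathbf R$ to the nearest other atom, capped at $1/\kappa$. We call the cluster *isolated* if $\rho\ge10\epsilon$ and, in addition, $r<\rho/6$ for a pair or $d_1\le25\rho$ for a single atom.

Let $H_r$ be the Hamiltonian of the other atoms and set $Y=H_r-E$. An isolated pair obeys exactly

$$[(\mathbf k+\mathbf G)^2+V-\hat e]\Psi=0,\qquad\hat e=-Y-\tfrac14(\mathbf K+\mathbf A_1+\mathbf A_2)^2-Z_1-Z_2.\tag{7}$$

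A *slow operator* $D_n$ of degree $n$ is a product of factors $K_j,A_j$ (degree one) and $Y,Z$ (degree two), with the matrices acting on the cluster. We prove that

$$\binom Ng\int_{\rm isolated}\rho^{2n-m}|D_n\Psi|^2\le C\,\mathcal T_m.\tag{8}$$

The matrix factors are bounded by powers of $\kappa\le1/\rho$, so only products of $K_j$ and $Y$ need attention.

Fix a point $\mathbf z$ and a length $\epsilon\le\ell\le1/(5\kappa)$. Let $U$ be the set of configurations in which the cluster atoms lie within $\ell$ of $\mathbf z$ and have $d_i<300\ell$, while all other atoms are farther than $4\ell$ from $\mathbf z$. Define $U'$ likewise with $2\ell$, $302\ell$ and $3\ell$, and let $\chi$ be its indicator function. In configuration space, $U$ is at distance at least $\ell$ from the complement of $U'$.

On $U'$ the full Hamiltonian $H$ equals $H'=H_c+H_r$, where $H_c$ describes the cluster alone. For a pair we give $H_c$ a hard wall at $r=4\ell$, which lies outside $U'$.

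We now use finite propagation speed, a standard tool of spectral geometry [12]. Solutions of $\partial_t^2\varphi=-(H-E)\varphi$ spread with speed at most $1/\sqrt2$, whatever $N$ is. Hence, for $\varphi$ supported in $U$ and $|t|\le\ell$,

$$\cos(t\sqrt{H-E})\,\varphi=\cos(t\sqrt{H'-E})\,\varphi,$$

and both sides are supported in $U'$. No positivity is needed, because $\cos(t\sqrt x)$ is entire in $x$. Take the scalar product with $\Psi$ and average over $t$ with a smooth function of $t/\ell$ supported in $(-1,1)$. This gives

$$\Psi=\mathcal M(H_c+Y)\chi\Psi\ \text{ on }U,\qquad|\mathcal M(x)|\le C\,\frac{e^{\ell\sqrt{\max(-x,0)}}}{(1+\ell^2|x|)^{m'}},\tag{9}$$

where $\mathcal M$ is the averaged cosine and $m'$ is arbitrarily large.

The operators $\mathbf K,H_c,Y$ commute. The function $\chi\Psi$ is antisymmetric within the cluster and among the other atoms, and on such functions Eq. (2) gives $H_c\ge K^2/8-C\kappa^2$. Put $x=H_c+Y$. On the spectral subspace $Y\ge-\ell^{-2}$ we have $x\ge-C\ell^{-2}$ and $K^2,|Y|\le C(|x|+\ell^{-2})$, so $\|D_n\mathcal M\|\le C\ell^{-n}$. In case (a), $Y\ge-\kappa^2$ and this is the whole space. Since $D_n$ is local,

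$$\int_U|D_n\Psi|^2\le C\ell^{-2n}\int_{U'}|\Psi|^2.\tag{10}$$

Multiply by $\binom Ng\ell^{2n-m-3}$, integrate over $\mathbf z$, and sum over $\ell=2^{-j}/(5\kappa)\ge\epsilon$. An isolated configuration lies in $U$ whenever $\rho/10<\ell\le\rho/5$ and $|\mathbf z-\mathbf R|<\rho/100$. The left side therefore controls that of Eq. (8). In $U'$, $d_1$ is comparable to $\ell$, and the cluster consists of all atoms within $2\ell$ of $\mathbf z$. The right side is therefore at most $C\mathcal T_m$.

In case (b) the subspace $Y<-\ell^{-2}$ remains. There Eq. (9) and $T,\mu\le\kappa^2\le1/(25\ell^2)$ give

$$\ell^{2n}|D_n\mathcal M|^2\le\frac{Ce^{4\ell\sqrt{|Y|}}}{(1+\ell^2|H_c|)^4}\le\frac{Ce^{-1/(\kappa\ell)^2}}{(1+\ell^2|H_c|)^4}\,e^{-(Y+g\mu)/T}.$$

The last factor converts the Gibbs weight of $\Psi$ into that of the other atoms, and the sum over eigenstates produces the antisymmetrizer $P_A$. Exchanging a cluster atom with another atom takes every configuration out of $U'$, so $\binom Ng\chi P_A\chi=\chi$ on the functions considered.

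Since $\ell^{-3}\int\chi\,d\mathbf z\le C$, this subspace adds at most

$$C\ell^{-m}e^{-1/(\kappa\ell)^2}\operatorname{Tr}(1+\ell^2|H_c|)^{-4}$$

for each $\ell$. The trace is at most $C\Omega/\ell^3$, as for free particles. Indeed, $(\mathbf k+\mathbf G)^2\ge k^2/2-C\kappa^2$, and the number of bound states of $k^2/4+V$ depends only on the shape of $V$. The sum over $\ell$ is then $O(\Omega\kappa^{m+3})$, which completes the proof of Eq. (8).

For a pair, write $\mathbf X=(\mathbf R,\mathbf r_3,\dots,\mathbf r_N)$. We use Eq. (8) in the form

$$I(\mathbf X)^2\equiv\sum_{D_n}\rho^{2n}\int_{r<\rho/8}|D_n\Psi|^2d\mathbf r,\qquad N(N-1)\int_{\rho\ge20\epsilon}\rho^{-m}I^2d\mathbf X\le C\mathcal T_m,\tag{11}$$

where the sum runs up to a fixed, sufficiently large degree. The same bound holds with $\mathbf r_2$ in place of $\mathbf R$.

*Universal short-range behavior of the many-body wave function.*—In this section $\epsilon=1$, $\eta=1/\rho$, and $\mathbf X$ is fixed with $\rho\ge20$. Functions of $\mathbf r$ are estimated in $L^2$. We may assume $\eta$ small, since the estimates are otherwise trivial. Let $\theta(r/\rho)$ be a smooth cutoff equal to one for $r<\rho/20$ and zero for $r>\rho/10$.

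Following Refs. [13,14], set $\Phi=e^{i\mathbf r\cdot\mathbf G}\Psi$. Even partial waves of $\Phi$ are singlets and odd ones are triplets. The rotation turns $\mathbf k+\mathbf G$ into $\mathbf k+\frac12\mathbf B\times\mathbf r+O(\eta^3r^2)$, with $\mathbf B=i\mathbf G\times\mathbf G$. Because $\mathbf G$ interchanges singlet and triplet, it turns $V$ into

$$\tilde V=V+\Delta\,[\,i\mathbf r\cdot\mathbf G-(\mathbf r\cdot\mathbf G)^2](P_t-P_s)+O(\eta^3),\qquad\Delta=V_t-V_s.$$

Equation (7) becomes

$$(-\nabla^2+\tilde V)\Phi=\hat e_B\Phi+\mathcal R,\qquad\hat e_B=\hat e-\mathbf B\cdot\mathbf L,\tag{12}$$

where $\mathbf L=\mathbf r\times\mathbf k$ and every term of $\mathcal R$ carries an extra factor $O(\eta r)$.

Testing Eq. (7) against $(1+r)^2\Psi$ times a squared cutoff gives $(1+r)\nabla\Psi=O(I)$ on $r<\rho/10$. The right side of Eq. (12) is thus $O(\eta^2I)$ on that ball, and $\mathcal R=O(\eta^3I)$ in the core $r<1$.

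We define one singlet amplitude and nine triplet amplitudes by

$$\alpha_0=-\frac1{4\pi}\int\tilde V\Phi\,d\mathbf r,\qquad\boldsymbol\alpha=-\frac1{4\pi}\int\Big(1-\frac{r^2\hat e_B}{10}\Big)\mathbf r\,\tilde V\Phi\,d\mathbf r.\tag{13}$$

Here $\mathbf L$ acts on the vector index, so that $\mathbf B\cdot\mathbf L\,\boldsymbol\alpha=i\mathbf B\times\boldsymbol\alpha$. Clearly $\boldsymbol\alpha=O(I)$. By Eq. (7), $4\pi\alpha_0=\int\theta e^{i\mathbf r\cdot\mathbf G}[(\mathbf k+\mathbf G)^2-\hat e]\Psi$, and two integrations by parts give $\alpha_0=O(\eta^{1/2}I)$.

Let $\phi_0,\phi_1$ be the regular zero-energy radial solutions for $V$, equal to $1/r-1/a_0$ and $1/r^2-r/(3a_1)$ outside the core. Let $\Phi_\alpha$ solve $(-\nabla^2+\tilde V)\Phi_\alpha=0$ with the exterior form

$$\Phi_\alpha=\frac{\alpha_0}r+\gamma_0+\mathbf r\cdot\Big(\frac{\boldsymbol\alpha}{r^3}+\boldsymbol\gamma\Big)+\text{decaying harmonics with }l\ge2.$$

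For $\mathbf G=0$ our assumptions make this problem uniquely solvable, also with a source in the core, and $\Phi_\alpha=\phi_0\alpha_0+\phi_1\hat{\mathbf r}\cdot\boldsymbol\alpha$. For small $\mathbf G$ the perturbation series in $\tilde V-V$ converges.

Put $\Lambda=\alpha_0^\dagger\gamma_0+\boldsymbol\alpha^\dagger\cdot\boldsymbol\gamma$. For any Hermitian change of $\tilde V$ in the core, at fixed amplitudes, Green's identity gives

$$\int\Phi_\alpha^\dagger\,\delta\tilde V\,\Phi_\alpha\,d\mathbf r=4\pi\,\delta\Lambda.\tag{14}$$

To expand $\Lambda$, let $t=\mathbf G\cdot\boldsymbol\alpha$ and let $t_{ij}$ be the symmetric traceless part of $G_i\alpha_j$. The first-order part of $\tilde V$ maps $\phi_1\hat{\mathbf r}\cdot\boldsymbol\alpha$ to $i\Delta r\phi_1(t/3+\hat r_i\hat r_jt_{ij})$. For $l=0,2$, let $y_l$ be the regular solution of the singlet zero-energy radial equation with source $\Delta r\phi_1$. Outside the core, $y_0$ is to be constant and $y_2\propto r^{-3}$. Define

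$$w=\int\Delta\,\phi_0\phi_1r^3dr,\qquad\zeta_l=-\int\Delta\,\phi_1(r\phi_1+y_l)\,r^3dr.\tag{15}$$

These do not depend on $\mathbf A$ or $Z$, and they vanish if $V_s=V_t$. Integrating Eq. (14) from $V$ to $\tilde V$ gives

$$\Lambda=-\frac{|\alpha_0|^2}{a_0}-\frac{|\boldsymbol\alpha|^2}{3a_1}+\frac{2w}3\operatorname{Re}(i\alpha_0^\dagger t)+\frac{\zeta_0}9|t|^2+\frac{2\zeta_2}{15}|t_{ij}|^2+O(\eta^2|\alpha_0|^2+\eta^3|\boldsymbol\alpha|^2).\tag{16}$$

The remainder is $O(\eta^3I^2)$ and depends analytically on $V$.

Finally, continue $\phi_1$ to energy $k^2$ with exterior form $k^2[\cot\delta_1\,j_1(kr)-n_1(kr)]$, where $k^3\cot\delta_1=-1/a_1+b_1k^2/2+\cdots$. Let $\dot\phi_1$ be its $k^2$ derivative at zero. In the core, the many-body wave function is

$$\Phi=\Phi_\alpha+\dot\phi_1\,\hat{\mathbf r}\cdot\hat e_B\boldsymbol\alpha+\begin{cases}O(\eta^{5/2}I),&l=0,\\O(\eta^3I),&l=1,\\O(\eta^2I),&l\ge2.\end{cases}\tag{17}$$

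The proof uses two estimates for a function $\psi$ regular at the origin.

For $l=0,1$, the function $(-\nabla^2+V)\psi$ determines $\psi$ in the core up to a multiple of $\phi_l$. That multiple is fixed by the moment $\int V\psi$ or $\int\mathbf rV\psi$, which is nonzero for $\phi_l$. The core norm of $\psi$ is therefore bounded by the core norm of $(-\nabla^2+V)\psi$ and this moment.

For $l\ge2$ and compact support, $\|\psi\|_{r<1}\le C\|(-\nabla^2+V)\psi\|_{\mathbb R^3}$. Indeed, the free Green function from radius $r'$ to the core falls as $r'^{-3}$, which is square integrable at infinity. The operator $1+(-\nabla^2)^{-1}V$ is invertible in the core by the Fredholm alternative.

Apply these estimates to $\psi=\theta\,(\Phi-\Phi_\alpha)$. The right side of Eq. (12) and the terms with derivatives of $\theta$ are $O(\eta^2I)$. So are the moments of $\tilde V\psi$, by Eq. (13). The terms $(\tilde V-V)\psi$ are of relative order $\eta$ and can be absorbed. Hence $\psi=O(\eta^2I)$ in the core.

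It follows that the singlet part of $\Phi$ is $O(\eta^{1/2}I)$ there, and its triplet part is $\phi_1\hat{\mathbf r}\cdot\boldsymbol\alpha+O(\eta^{3/2}I)$. Products of $K_j$ and $Y$ of degree $n$ map $\Psi$ to other solutions of Eq. (7), which obey the same estimates with an extra factor $\eta^n$.

Insert this information into Eq. (12). For $l=0$ the source of $\psi$ is $O(\eta^{5/2}I)$ and its moment is $O(\eta^3I)$. For $l=1$ the source is $\phi_1\hat{\mathbf r}\cdot\hat e_B\boldsymbol\alpha+O(\eta^3I)$. Differentiating the Wronskian identity $-\int V_t\phi_1\,k^{-1}j_1(kr)r^2dr=1$ gives $\int V_t\dot\phi_1r^3dr=\frac1{10}\int V_t\phi_1r^5dr$. By Eq. (13), the $l=1$ part of $\psi-\dot\phi_1\hat{\mathbf r}\cdot\hat e_B\boldsymbol\alpha$ then has both source and moment $O(\eta^3I)$. This proves Eq. (17).

We now restore $\epsilon$. Let $\omega(\rho)$ rise linearly from zero at $20\epsilon$ to one at $40\epsilon$, and write

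$$\langle\!\langle\varphi|\varphi'\rangle\!\rangle=16\pi^2N(N-1)\int\omega\,\varphi^\dagger\varphi'\,d\mathbf X.$$

With repeated indices summed, the contacts are

$$\begin{aligned}\mathcal C_s&=\langle\!\langle\alpha_0|\alpha_0\rangle\!\rangle,&\mathcal C_p&=\tfrac13\langle\!\langle\boldsymbol\alpha|\boldsymbol\alpha\rangle\!\rangle,&\mathcal C_b&=\tfrac23\operatorname{Re}\langle\!\langle\boldsymbol\alpha|\hat e_B\boldsymbol\alpha\rangle\!\rangle,\\\mathcal P&=\tfrac23\operatorname{Re}\langle\!\langle\alpha_0|it\rangle\!\rangle,&\mathcal Q_0&=\tfrac19\langle\!\langle t|t\rangle\!\rangle,&\mathcal Q_2&=\tfrac2{15}\langle\!\langle t_{ij}|t_{ij}\rangle\!\rangle.\end{aligned}\tag{18}$$

*Large-momentum distribution.*—With $\mathbf c=\mathbf G-\mathbf K/2$, Eq. (7) reads $[(\mathbf p_1+\mathbf c)^2-\hat e]\Psi=-V\Psi$. The Fourier transform of its right side at fixed $\mathbf r_2$ is $4\pi F$, where

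$$F(\mathbf q)=-\frac1{4\pi}\int e^{-i(\mathbf q+\mathbf c)\cdot\mathbf r}\,\tilde V\Phi\,d\mathbf r.\tag{19}$$

The formal inverse of $(\mathbf q+\mathbf c)^2-\hat e$ is $\sum_n\Gamma_n$, with $\Gamma_{-1}=0$, $\Gamma_0=q^{-2}$ and

$$q^2\Gamma_n=-2\mathbf q\cdot\mathbf c\,\Gamma_{n-1}-(c^2-\hat e)\Gamma_{n-2}.$$

Let $f$ be a smooth $2\times2$ matrix function supported in $1\le|\mathbf q|\le2$. For every $m\ge1$ and $\kappa\le Q\le1/\epsilon$,

$$\Big\langle\sum_if(\mathbf p_i/Q)\Big\rangle=\sum_{n+n'<m}\int\frac{d\mathbf q}{(2\pi)^3}\langle\!\langle\Gamma_nF|f(\mathbf q/Q)\Gamma_{n'}F\rangle\!\rangle+O(Q^{-m}\mathcal T_m).\tag{20}$$

On the right, $f$ acts on the spin of atom 1. This formula includes all partial waves.

To prove it, fix $\mathbf r_2,\dots,\mathbf r_N$ and regard $\Psi$ as a function of $\mathbf x=\mathbf r_1$. The weight $\tau(\mathbf x)=1+Qd_1$ obeys $\tau(\mathbf x)/\tau(\mathbf x')\le1+Q|\mathbf x-\mathbf x'|$. Smooth compactly supported functions of $\mathbf p_1/Q$ have rapidly decaying kernels, so they are bounded on $L^2$ weighted by any power of $\tau$.

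Choose such a scalar function $f_1$, vanishing near zero and equal to one on the support of $f$. The left side of Eq. (20) is $N\langle f_1\Psi|ff_1\Psi\rangle$. Call $\varphi$ *negligible* if $N\int\tau^m|\varphi|^2\le CQ^{-m}\mathcal T_m$, with all coordinates integrated. Since $N\int\tau^{-m}|\Psi|^2\le Q^{-m}\mathcal T_m$, the Cauchy-Schwarz inequality lets us drop negligible parts of $f_1\Psi$.

For $j\ge2$, let $\rho_j$ be the distance from $\mathbf r_j$ to the nearest other fixed atom, capped at $1/\kappa$. Call $j$ *good* if $\rho_j\ge40/Q$, and for good $j$ set $\theta_j=\theta(|\mathbf x-\mathbf r_j|/\rho_j)$. These cutoffs have disjoint supports, on which $d_1$ is comparable to $\rho_j$.

First consider $(1-\sum_j\theta_j)\Psi$. Split it smoothly, on the scale $1/Q$, into parts with $Qd_1<1000$ and $Qd_1>500$. The first is negligible because $\tau$ is bounded there. On the second, atom 1 is isolated, since a neighbor $j$ closer than $d_1/25$ would be good and would have $\theta_j=1$. Write $f_1$ as a sum of smooth multipliers times $m$ factors of $\mathbf p_1/Q$. Each derivative of a cutoff costs $O(1/d_1)$, so Eq. (8) with $g=1$ shows that this contribution is negligible too.

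Next consider $\theta_j\Psi$, with the convention that slow operators act on $\Psi$ before the cutoff is applied. It satisfies the pair equation with source $-V_{1j}\Psi+s_j$, where

$$s_j=-2\nabla\theta_j\cdot(\nabla+i\mathbf c)\Psi-(\nabla^2\theta_j)\Psi.$$

Apply $f_1\sum_{n<m}\Gamma_n$ to this equation. The truncation leaves terms with slow operators of degrees $m$ and $m+1$. They are $O((Q\rho_j)^{-m}I_j)$ and are negligible by Eq. (11).

The function $s_j$ lives in a shell where $V=0$. Repeated interior elliptic estimates for Eq. (7) give $\nabla^mD_ns_j=O(\rho_j^{-m-n-2}I_j)$ there. Extracting $m$ factors of $\mathbf p_1/Q$ again shows that its contribution is negligible. Thus $f_1\Psi$ may be replaced by

$$\sum_{j\ \rm good}\ \sum_{n<m}M_{jn},\qquad M_{jn}=-f_1\Gamma_nV_{1j}\Psi.$$

To bound $M_{jn}$ for any $\rho_j\ge20\epsilon$, put $\varrho=\min(\rho_j,40/Q)$. In the convolution integral insert $\theta(r/\varrho)$, which equals one on the support of $V$. Replace $-V\Psi$ by $[(\mathbf p_1+\mathbf c)^2-\hat e]\Psi$ and integrate by parts. For every $m'$ this gives

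$$|M_{jn}(\mathbf x)|\le CQ\varrho^{-1/2}(Q\rho_j)^{-n}I_j\,(1+Q|\mathbf x-\mathbf r_j|)^{-m'}.\tag{21}$$

Three consequences finish the proof.

- Good atoms are at least $40/Q$ apart, and $|\mathbf r_j-\mathbf r_{j'}|\ge\rho_j$. The cross terms with $j\ne j'$, including periodic images, therefore sum to at most $C\sum_j(Q\rho_j)^{-m}I_j^2$.
- The diagonal terms with $n+n'\ge m$ obey the same bound.
- Pairs with $20\epsilon\le\rho_j<40/Q$ contribute at most $C(Q\rho_j)^{-1-n-n'}I_j^2\le C(Q\rho_j)^{-m}I_j^2$ to each term on the right of Eq. (20), so they may be added.

Parseval's identity and Eq. (11) now give Eq. (20).

The power laws follow from the multipole expansion of Eq. (19). For $\epsilon q\ll1$, $F\simeq\alpha_0-i(\mathbf q+\mathbf c)\cdot\boldsymbol\alpha$. Exchange symmetry makes the next singlet and triplet multipoles two orders higher in $\epsilon q$. For any spin matrix $\Sigma$, and in the averaged sense of Eq. (20),

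$$\begin{gathered}\operatorname{Tr}[\Sigma\,n(\mathbf q)]\simeq\sum_{n,n'}\frac{\langle\!\langle\xi_n|\Sigma\,\xi_{n'}\rangle\!\rangle}{q^{2+n+n'}},\\\xi_0=\hat{\mathbf q}\cdot\boldsymbol\alpha,\qquad\xi_1=s-2c_q\xi_0,\qquad\xi_n=-2c_q\xi_{n-1}-(c^2-\hat e)\xi_{n-2},\end{gathered}\tag{22}$$

where $c_q=\hat{\mathbf q}\cdot\mathbf c$ and $s=i\alpha_0+\mathbf c\cdot\boldsymbol\alpha$. For $\boldsymbol\alpha=0$ this reproduces the SO-induced $q^{-5}$ term of Ref. [8].

For $\Sigma=1$, the $q^{-4}$ coefficient is the pair average of

$$|s|^2-8\operatorname{Re}(s^\dagger c_q\xi_0)+12|c_q\xi_0|^2-2\operatorname{Re}[\xi_0^\dagger(c^2-\hat e)\xi_0].$$

Here $\mathbf K$ has been integrated by parts. The terms with $\nabla\omega$ lie at $\rho\le40\epsilon$ and fall within the $m=3$ remainder. The angular average of $c_q\xi_0$ is $\mathbf c\cdot\boldsymbol\alpha/3$. Using $i\mathbf c\times\mathbf c=\mathbf B$, the angular average of $|c_q\xi_0|^2$ may be replaced by

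$$\tfrac1{15}\big[2|\mathbf c\cdot\boldsymbol\alpha|^2+|c_i\alpha_j|^2-\boldsymbol\alpha^\dagger\mathbf B\cdot\mathbf L\,\boldsymbol\alpha\big].$$

This yields Eq. (6), with

$$15\mathcal D=2\langle\!\langle c_i\alpha_j|c_i\alpha_j\rangle\!\rangle-\langle\!\langle\mathbf c\cdot\boldsymbol\alpha|\mathbf c\cdot\boldsymbol\alpha\rangle\!\rangle-2\langle\!\langle\boldsymbol\alpha|\mathbf B\cdot\mathbf L\,\boldsymbol\alpha\rangle\!\rangle.\tag{23}$$

It generalizes the center-of-mass contribution identified in Ref. [4].

For $\Sigma=\hat{\mathbf q}\cdot\mathbf A$ the even powers of $1/q$ average to zero. The mixed contact then appears in the leading term:

$$q^3\,\overline{\operatorname{Tr}[\hat{\mathbf q}\cdot\mathbf A\,n(\mathbf q)]}\simeq-\mathcal P+\tfrac25\operatorname{Re}\langle\!\langle\mathbf A\cdot\boldsymbol\alpha|\mathbf c\cdot\boldsymbol\alpha\rangle\!\rangle-\tfrac4{15}\operatorname{Re}\langle\!\langle A_j\alpha_i|c_i\alpha_j+c_j\alpha_i\rangle\!\rangle,\tag{24}$$

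where $\mathbf A$ acts on atom 1.

*Adiabatic energy relations.*—Let $V_s$ and $V_t$ change within $r\le\epsilon$. The Hellmann-Feynman theorem gives $\delta E=\langle\sum_{i<j}\delta V_{ij}\rangle$. In case (b) this is the change of the grand potential at fixed $T$ and $\mu$.

Insert $1=\omega+(1-\omega)$. A pair with $r\le\epsilon$ and $\omega<1$ has $d_i\le41\epsilon$. The second part is therefore at most $C\epsilon^3\|\delta V\|_\infty\mathcal T_3$.

In the first part, set $\epsilon=1$ again and substitute Eq. (17) into $\int\Phi^\dagger\delta\tilde V\Phi$. The central potential $\delta V$ does not mix partial waves. The $l=0$ remainder is thus multiplied by $O(\eta^{1/2}I)$, and the $l\ge2$ remainder by $O(\eta I)$.

Differentiating $\int\phi_1^2\,\delta V_t\,r^2dr=\delta(k^3\cot\delta_1)$ with respect to $k^2$ gives $\int\phi_1\dot\phi_1\,\delta V_t\,r^2dr=\delta b_1/4$. Together with Eq. (14), this yields

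$$\frac1{4\pi}\int\Psi^\dagger\delta V\Psi\,d\mathbf r=\delta\Lambda+\frac{\delta b_1}6\operatorname{Re}(\boldsymbol\alpha^\dagger\hat e_B\boldsymbol\alpha)+O(\eta^3\|\delta V\|_\infty I^2).$$

Equations (11), (16) and (18) now give Eq. (4).

The contacts also obey a constraint. Integrate Eq. (12) against $\theta\,(\phi_0+1/a_0)$, which equals $\theta/r$ outside the core and has norm $O(\rho^{1/2})$. The right side and the derivatives of $\theta$ contribute $O(\eta^{3/2}I)$. What remains is $\int\phi_0(\tilde V-V)\Phi-4\pi\alpha_0/a_0$. By Eq. (17), the integral equals $4\pi iwt/3+O(\eta^2I)$. Hence $\alpha_0/a_0-iwt/3=O(\rho^{-3/2}I)$, and the Cauchy-Schwarz inequality gives

$$\mathcal P=2a_0w\,\mathcal Q_0+O\big(|a_0|\sqrt{\mathcal Q_0\mathcal T_3}\big),\qquad\sqrt{\mathcal C_s}=|a_0w|\sqrt{\mathcal Q_0}+O\big(|a_0|\sqrt{\mathcal T_3}\big).\tag{25}$$

Near a $p$-wave resonance with $a_0=O(\epsilon)$, the mixed and $s$-wave contacts are thus fixed by the $p$-wave amplitudes. This is a many-body counterpart of the channel mixing studied for two atoms by Cui [15].

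*Contacts in a two-body problem.*—To compare with Refs. [5,6], take isotropic coupling and $\mathbf K=J=0$. Let $|S\rangle$ be the singlet, $\Omega_0=|S\rangle/\sqrt{4\pi}$ and $\Omega_1=-i\hat{\mathbf r}\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\Omega_0/2$. Write $\alpha_0=\beta_0\Omega_0$ and $\hat{\mathbf r}\cdot\boldsymbol\alpha=\beta_1\Omega_1$. Then $it=3\lambda\beta_1\Omega_0$. On the $p$ wave, $\hat e_B=E-2\lambda^2$, which is the energy shift found by Guan and Blume [14].

To first order in $\lambda$, Eq. (16) gives the exterior components

$$\Phi_0=\beta_0\Big(\frac1r-\frac1{a_0}\Big)+w\lambda\beta_1,\qquad\Phi_1=\beta_1\Big(\frac1{r^2}-\frac r{3a_1}\Big)+\frac{w\lambda\beta_0}3\,r.$$

Undoing the rotation gives $\Psi_0=\Phi_0-\lambda r\Phi_1$ and $\Psi_1=\Phi_1+\lambda r\Phi_0$. The coefficient of $1/r$ in $\Psi_0$ is $\beta_0'=\beta_0-\lambda\beta_1$.

Reference [6] writes the constant in $\Psi_0$ as $-\beta_0'/a_0+u\lambda\beta_1$, and the coefficient of $r$ in $\Psi_1$ as $-\beta_1/(3a_1)+v\lambda\beta_0'$. (In Ref. [5] the amplitude ratios are absorbed into $u$ and $v$.) Comparison proves Eq. (5), and hence

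$$u-3v=2/a_0.\tag{26}$$

No change of $V_s$ or $V_t$ can therefore vary $u$ at fixed $v$ and $a_0$. For spin-independent forces, $u=v=-1/a_0$. Once Eq. (5) is imposed, the adiabatic relation of Ref. [6] agrees with Eq. (4) to first order in $\lambda$.

As a check on Eq. (23), the propagator in this sector can be diagonalized exactly in helicity. The tail is proportional to

$$\frac12\sum_\pm\frac{|\beta_1(q\pm\lambda)\mp(\beta_0-2\lambda\beta_1)|^2}{[(q\pm\lambda)^2-E]^2}=\frac{|\beta_1|^2}{q^2}+\frac{|\beta_0|^2+2\lambda\operatorname{Re}(\beta_0^*\beta_1)+(2E-5\lambda^2)|\beta_1|^2}{q^4}+\cdots.$$

This agrees with Eq. (6). Written in terms of $\beta_0'$, it reduces to the tail of Ref. [5] at first order in $\lambda$.

*Pressure relation.*—Let $V$ be continuously differentiable. Rescaling the box gives the virial formula

$$3P\Omega=\Big\langle\sum_i\mathbf p_i\cdot(\mathbf p_i+\mathbf A_i)-\sum_{i<j}r_{ij}V'(r_{ij})\Big\rangle,$$

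to which a three-body force would add its own virial. Subtracting $2E$ leaves the pair operator $\delta V=-2V-rV'$.

This operator generates a dilation of the potential. Under it $\delta a_0=a_0$ and $\delta a_1=3a_1$, while $b_1,w,\zeta_0,\zeta_2$ scale as inverse lengths. Equation (4) gives

$$\begin{aligned}3P\Omega={}&2E-\Big\langle\sum_i(\mathbf A\cdot\mathbf p+A^2+2Z)_i\Big\rangle\\&+\frac1{8\pi}\Big[\frac{\mathcal C_s}{a_0}+\frac{3\mathcal C_p}{a_1}-\frac{b_1\mathcal C_b}4-w\mathcal P-\zeta_0\mathcal Q_0-\zeta_2\mathcal Q_2\Big]+O(\epsilon\mathcal T_3).\end{aligned}\tag{27}$$

The one-body term has a one-dimensional analog in Ref. [10] but is absent from the pressure relation of Ref. [5]. It is needed even without interactions: the ideal gas with isotropic coupling has $P\Omega\to2E$ in its ground state at low density.

*Size of the errors.*—The bounds above hold whatever the value of $\mathcal T_m$, which can be evaluated from the joint distribution of atomic positions. We have not proved that it is small in a resonant gas. If the atoms bind into compact trimers, $\mathcal T_3\sim N/\epsilon^3$ and the bounds are uninformative.

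Suppose instead that the density is of order $\kappa^3$, and that the $\nu_i$-weighted number of atoms with $d_i\le\ell$ is $O(N\kappa^3\ell^3)$. This is the behavior of an uncorrelated mixture of atoms and dimers, and triples in the unitary gas are rarer still [16]. Then $\mathcal T_3=O(N\kappa^3|\ln\epsilon\kappa|)$. The error in Eq. (27) is smaller than $N\kappa^2$ by a factor of order $\epsilon\kappa|\ln\epsilon\kappa|$.

Near a $p$-wave resonance with a finite fraction of dimers, $\mathcal C_p\sim N\epsilon$. The $q^{-2}$, $q^{-3}$ and $q^{-4}$ terms then have natural sizes $N\epsilon Q$, $N\epsilon\kappa$ and $N\epsilon\kappa^2/Q$ in Eq. (20). Up to logarithms, they exceed the $m=3$ remainder when $Q/\kappa$ is large compared with $(\epsilon\kappa)^{-1/4}$, $(\epsilon\kappa)^{-1/3}$ and $(\epsilon\kappa)^{-1/2}$, respectively. In the last range the finite-range correction to the leading term is also important, so the full $F$ of Eq. (19) must be kept.

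*Conclusions.*—We have obtained the momentum tail, adiabatic relations and pressure of a three-dimensional Fermi gas with any linear SO coupling, for pairs of any momentum and angular momentum. The errors are bounded by counts of close triples, uniformly in the size of the system. At the accuracy of Eq. (4), SO coupling requires one additional scattering parameter at first order and two at second order, and all three vanish for spin-independent forces.

Condition (2) excludes deeply bound dimers, so the results apply to model potentials without them. For other stationary states they follow whenever Eq. (8) holds. Extending that inequality to metastable gases, and bounding $\mathcal T_m$ at resonance from the Hamiltonian alone, are not achieved here.
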